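\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optimal weakly turbulent growth for the perturbed linear harmonic oscillator}
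\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quantum harmonic oscillator on $\R^d$, $d\ge1$, perturbed by a real potential which tends to zero in the Schwartz class together with all its time derivatives. In dimension two, Faou and Rapha\"el found such a potential with a solution whose Sobolev norms grow logarithmically. We determine all the possible monotone growth rates: the norm of order $r$ of a solution can be asymptotic to $f(t)^r$ if and only if $f(t+f(t)^3)\sim f(t)$. For each such $f$, one potential $a(t)e^{-|x|^2}$ makes every nonzero solution grow at exactly this rate. In particular the optimal bound is $o(t^{r/3})$, and generic potentials come arbitrarily close to it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $d\ge1$ and $H=-\Delta+|x|^2$ on $\R^d$. For $r\in\R$, let $\Hc^r$ be the Sobolev space with norm $\|u\|_{\Hc^r}=\|H^{r/2}u\|_{L^2}$. We study the equation
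\begin{equation}\label{eq}
i\partial_tu=Hu+V(t,x)u,\qquad t\ge0 .
\end{equation}
We denote by $\Vc$ the Fr\'echet space of smooth real potentials for which all the seminorms $\sup_{t\ge0}\|\partial_t^kV(t)\|_{\Hc^r}$ are finite, and by $\Vc_0$ the closed subspace defined by
\begin{equation}\label{decay}
\lim_{t\to+\infty}\|\partial_t^kV(t)\|_{\Hc^r}=0\qquad\text{for all }k\in\N,\ r\ge0 .
\end{equation}
The $L^2$ norm of a solution is constant, so any growth of its $\Hc^r$ norm comes from a transfer of mass to high frequencies. We ask how fast this transfer can be when $V\in\Vc_0$, and how many solutions it can affect.

\subsection{Previous results}

The starting point is the theorem of Faou and Rapha\"el \cite{FR}: for $d=2$ there exist $V\in\Vc_0$ and a solution of \eqref{eq} with $\|u(t)\|_{\Hc^1}\sim(\log t)^{1/2}$. They remark that their method gives a growth $t^\varepsilon$ if \eqref{decay} is required only for finitely many $k$, and they leave aside optimality, classification and genericity. Chabert obtained logarithmic growth with decaying potentials for the cubic oscillator \cite{Ch24} and on the two dimensional torus \cite{Ch25}. We know of no earlier example in $\Vc_0$ with polynomial growth.

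Faster growth is known for two other kinds of perturbations. The first consists of operators of order zero which are not multiplications. Delort \cite{Del} obtained the rate $t^{r/2}$ in this class; see also \cite{Mas22,Tho}, and \cite{Mas23,LMT} for genericity. The second consists of potentials which are unbounded in $x$ \cite{GY,LZZ}. There the closest result to ours is that of Liang and Zhao \cite{LZ}. With decaying potentials $\phi(t)x^2$ on $\R$, they make all solutions grow, up to constants, at many prescribed subexponential rates. Their proof uses the exact solvability of quadratic Hamiltonians.

On the side of upper bounds, Maspero and Robert \cite{MR} proved general polynomial estimates which apply to \eqref{eq}. The subpolynomial estimates of \cite{MR,BGMR} require increasing spectral gaps or a nonresonance condition, so they do not cover $\Vc_0$.

\subsection{Statement of the result}

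Our main result describes all the monotone growth rates produced by $\Vc_0$.

\begin{theorem}[Classification of the growth rates]\label{Th1}
Let $d\ge1$ and let $f:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. The following are equivalent.
\begin{enumerate}
\item[(i)] $f\big(t+f(t)^3\big)/f(t)\to1$ as $t\to+\infty$.
\item[(ii)] There exist $V\in\Vc_0$, $r>0$, $c>0$ and a solution of \eqref{eq} with $\|u(t)\|_{\Hc^r}\sim cf(t)^r$.
\item[(iii)] There exists $V(t,x)=a(t)e^{-|x|^2}$ in $\Vc_0$ such that, for every $r\ge0$ and every solution of \eqref{eq} with $u(0)\in\Hc^r$,
\begin{equation}\label{growth}
\lim_{t\to+\infty}\frac{\|u(t)\|_{\Hc^r}}{f(t)^r}=\|u(0)\|_{L^2}.
\end{equation}
\end{enumerate}
\end{theorem}

Condition (i) holds for $(\log t)^\alpha$ with $\alpha>0$, for $t^\alpha$ with $0<\alpha<1/3$, and for $t^{1/3}/\log\log t$. It fails for $t^{1/3}$. The next theorem makes this threshold precise.

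\begin{theorem}[Optimal rate and genericity]\label{Th2}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] For $r>0$, every solution in $\Hc^r$ satisfies $\|u(t)\|_{\Hc^r}=O(t^{r/3})$ if $V\in\Vc$, and $\|u(t)\|_{\Hc^r}=o(t^{r/3})$ if $V\in\Vc_0$. For some $V\in\Vc$, a solution with Schwartz data satisfies $\|u(t)\|_{\Hc^r}\ge c_rt^{r/3}$ with $c_r>0$, for all $r>0$.
\item[(b)] Let $1\le\rho(t)=o(t^{1/3})$. For $V$ in a dense subset of $\Vc_0$, and for all $r>0$, every nonzero solution in $\Hc^r$ satisfies
$$\lim_{t\to+\infty}\rho(t)^{-r}\|u(t)\|_{\Hc^r}=+\infty .$$
With $\limsup$ in place of $\lim$, this holds for $V$ in a residual subset of $\Vc_0$.
\end{enumerate}
\end{theorem}

\noindent{\em Comments on the result.}

\smallskip
\noindent{\em 1. The exponent.} Heuristically, a particle of energy $E$ spends a time $E^{-1/2}$ per period near the origin. Its energy changes by $O(E^{-1/2})$ in each period, so $E^{3/2}$ grows at most linearly. In Section \ref{secupper} the local smoothing effect turns this into a proof.

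\smallskip
\noindent{\em 2. Phase stability.} From \cite{FR} we take the idea of a Gaussian potential oscillating at the resonant frequency $4$, studied in action-angle variables. Our Gaussian has a fixed width, and we follow mass distributions instead of explicit bubbles. A slow drift of the phase of the potential creates an attracting point for the renormalized classical dynamics. This is the principle of phase stability of Veksler and McMillan \cite{Vek,McM}, also known as autoresonance; see \cite{Sul} for classical oscillators with decaying forcing and \cite{BFGS} for a quantum model. The main analytic point is Proposition \ref{pulse}, which shows that the quantum corrections are summable over infinite time.

\smallskip
\noindent{\em 3. All the solutions.} The attracting point traps only part of the mass. We collect the rest by infinitely many interventions, each of which captures a definite fraction of what remains and hardly disturbs what is already trapped. One step averages over a phase, in the spirit of probabilistic capture into resonance \cite{Nei}. The resulting function $a(t)$ is defined inductively and is not explicit.

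\smallskip
\noindent{\em 4. The condition on $f$.} For monotone $f$, condition (i) says that $f^3$ is slowly varying in the sense of Beurling \cite[Section 2.11]{BGT}. We do not classify oscillating rates.

\section{Bestiary}

This section collects the bases, matrix elements and observables used in the construction.

\subsection{Notations}

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$. We set $\av x=(1+|x|^2)^{1/2}$, $\T=\R/2\pi\Z$ and
$$A=H^{3/2},\qquad W=e^{-|x|^2},\qquad \gamma=1/7 .$$
Spectral projections are written $\one_{\{A\le s\}}$, and so on. Multiplication by a Schwartz function is bounded on every $\Hc^r$, $r\in\R$. Hence for $V\in\Vc$ the unitary propagator $U(t,s)$ of \eqref{eq} is bounded on $\Hc^r$, uniformly for $|t-s|\le\pi$.

\subsection{Harmonic oscillator and sectors}

Let $P\neq0$ be a homogeneous harmonic polynomial of degree $\ell$ (for $d=1$, $P=1$ or $P=x$), and let $\nu=\ell+d/2$. The Laguerre functions
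$$e_n=c_nL_n^{(\nu-1)}(|x|^2)P(x)e^{-|x|^2/2},\qquad c_n>0,\quad\|e_n\|=1,\quad n\in\N,$$
satisfy $He_n=\lambda_ne_n$ with $\lambda_n=4n+2\nu$. We call their closed span a {\em sector}. Radial potentials preserve each sector. Letting $P$ run over an orthogonal basis of spherical harmonics, we obtain an orthonormal basis $\Bc$ of $L^2(\R^d)$, each element of which lies in a sector.

We put $W_{n,m}=(We_m,e_n)_{L^2}$. By convention $e_n$ and $W_{n,m}$ vanish when an index is negative. The next statement is proved in Appendix \ref{app}.

\begin{proposition}[Matrix of the Gaussian]\label{matrix}
In each sector, for $n,m\geq 0$,
\begin{equation}\label{W1}
0<W_{n,m}\le \frac{C}{\sqrt{1+n+m}}\exp\Big(-\frac{c(n-m)^2}{1+n+m}\Big).
\end{equation}
Moreover, as $m\to\infty$,
\begin{align}
\frac{W_{m+j+1,m+1}}{W_{m+j,m}}&=1-\frac1{2m}+O\Big(\frac{\av j^2}{m^2}\Big)&&\text{for }|j|\le m/2,\label{W2}\\
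W_{m+j,m}&=(\pi\lambda_m)^{-1/2}\big(1+O(1/m)\big)&&\text{for }|j|\le2.\label{W3}
\end{align}
\end{proposition}

We shall often bound the norm of a matrix by the sum, over its diagonals, of the supremum of the moduli of the entries.

\subsection{Observables and measures}

The phase space of a sector is the cylinder $\Cc=(0,\infty)\times\T$, with points $z=(y,\theta)$. A {\em frame} is a pair $(\Lambda,\alpha)\in[1,\infty)\times\T$. For $\phi=\sum_k\hat\phi_k(y)e^{ik\theta}\in C_c^\infty(\Cc)$ we define
$$\Op_{\Lambda,\alpha}(\phi)e_m=\sum_{k\in\Z}e^{-ik\alpha}\,\hat\phi_k\big(\lambda_m^{3/2}/\Lambda\big)\,e_{m+k}.$$
Thus $y$ represents $A/\Lambda$. Directly from the definition,
\begin{equation}\label{frames}
\Op_{e^\tau\Lambda,\alpha+\omega}(\phi)=\Op_{\Lambda,\alpha}\big(\phi(e^{-\tau}y,\theta-\omega)\big),\qquad
\frac1{2\pi}\int_\T\Op_{\Lambda,\alpha}(\phi)\,\dd\alpha=\hat\phi_0(A/\Lambda).
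\end{equation}
A subset of $C_c^\infty(\Cc)$ is {\em bounded} if its elements are supported in one compact set and are bounded in each $C^k$. All estimates on $\Op$ are uniform in the frame and for symbols in a bounded set. Their constants may depend on the sector.

\begin{lemma}\label{calculus}
We have $\|\Op_{\Lambda,\alpha}(\phi)\|\le C\|\phi\|_{C^2}$. For real $b\in C_c^\infty(\Cc)$,
\begin{equation}\label{square}
\Op_{\Lambda,\alpha}(b^2)=\Op_{\Lambda,\alpha}(b)^*\Op_{\Lambda,\alpha}(b)+O(\Lambda^{-2/3}).
\end{equation}
\end{lemma}

\begin{proof}
The norm is at most $\sum_k\sup|\hat\phi_k|$. Put $h=\Lambda^{-2/3}$. If $B_ie_m=\beta_i(m)e_{m+k_i}$, $i=1,2$, are two Fourier modes of $\Op_{\Lambda,\alpha}(b)$, then
$$B_1^*B_2e_m=\overline{\beta_1(m+k_2-k_1)}\,\beta_2(m)\,e_{m+k_2-k_1}\qquad\text{if }m+k_2\ge0 .$$
Replacing the argument of $\beta_1$ by $m$ costs $O(h|k_2-k_1|\av{k_1}^{-3}\av{k_2}^{-3})$. For small $h$, the conditions $m+k_2<0$ and $\beta_2(m)\ne0$ force $|k_2|\ge c/h$, and such modes contribute $O(h)$. We conclude by summing over $k_1,k_2$.
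\end{proof}

The following is the usual construction of semiclassical measures \cite[Chapter 5]{Zw}.

\begin{lemma}\label{measure}
Let $u_n$ be unit vectors of a sector and let $(\Lambda_n,\alpha_n)$ be frames with $\Lambda_n\to\infty$. Along a subsequence, there is a nonnegative measure $\mu$ on $\Cc$ such that
$$\operatorname{Re}(\Op_{\Lambda_n,\alpha_n}(\phi)u_n,u_n)_{L^2}\to\int\phi\,\dd\mu\qquad\text{for all real }\phi\in C_c^\infty(\Cc).$$
Its $y$-marginal is the vague limit on $(0,\infty)$ of the spectral measures of $A/\Lambda_n$ in the states $u_n$. In particular $\mu(\Cc)\le1$.
\end{lemma}

\begin{proof}
A diagonal extraction gives a limit distribution, which is nonnegative on squares by \eqref{square}. If $\phi\ge0$ and $\zeta\in C_c^\infty(\Cc)$ is real and equals $1$ on $\supp\phi$, then $\phi+\varepsilon\zeta^2=(\zeta\sqrt{\phi+\varepsilon})^2$. Letting $\varepsilon\to0$ shows that the limit is a nonnegative measure. For the marginal, take $\phi$ independent of $\theta$.
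\end{proof}

We call any such $\mu$ a {\em measure of $(u_n)$} in the frames $(\Lambda_n,\alpha_n)$.

\section{The a priori bound}\label{secupper}

In this section $V$ is an arbitrary element of $\Vc$, not necessarily radial, and constants may depend on $V$. We set $I_n=[n\pi,(n+1)\pi]$.

\subsection{Local smoothing}

The next estimate is well known, see for instance \cite[Section 6]{BTT} for $d=1$ and $V=0$. We include a short proof.

\begin{lemma}\label{smoothing}
For every multi-index $\alpha$, the solutions of \eqref{eq} satisfy
$$\int_{I_n}\|\av x^{-1}\partial_x^\alpha u(t)\|^2\,\dd t\le C_\alpha\|u(n\pi)\|_{\Hc^{|\alpha|-1/2}}^2 .$$
\end{lemma}

\begin{proof}
Let $h_k$ be the normalized Hermite function on $\R$ with eigenvalue $\lambda=2k+1$. The function $q=(h_k')^2+(\lambda-x^2)h_k^2$ satisfies $q'=-2xh_k^2$, so $q\le q(0)=\int|x|h_k^2\le\lambda^{1/2}$. Hence $h_k^2\le2\lambda^{-1/2}$ for $x^2\le\lambda/2$, and $\|\av x^{-1}h_k\|^2\le C\lambda^{-1/2}$.

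An eigenfunction $\varphi$ of $H$ on $\R^d$ with eigenvalue $\lambda$ is an orthogonal sum of $d$ functions $\varphi_j=\sum_{2k+1\ge\lambda/d}h_k(x_j)\psi_{j,k}$. For fixed $j$, the $\psi_{j,k}$ are eigenfunctions in the other variables with distinct eigenvalues, so they are orthogonal. Using $\av x^{-1}\le\av{x_j}^{-1}$ on $\varphi_j$, we get $\|\av x^{-1}\varphi\|^2\le C\lambda^{-1/2}\|\varphi\|^2$.

The spectrum of $H$ is $d+2\N$, so Parseval's identity in $t$ gives the lemma for $V=0$ and $\alpha=0$. Derivatives are handled with $e^{itH}\partial_je^{-itH}=\cos(2t)\partial_j-i\sin(2t)x_j$, which maps $\Hc^r$ to $\Hc^{r-1}$. The case $V\ne0$ follows from Duhamel's formula and Minkowski's inequality.
\end{proof}

\subsection{Energy estimate}

We apply the lemma to a modified energy, a device used for the nonlinear oscillator in \cite{PTV}.

\begin{proposition}[A priori bound]\label{upper}
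For every $r>0$ there is $q$ such that, for all $\delta>0$ and $s,t\ge0$,
$$\|U(t,s)u\|_{\Hc^r}^2\le(1+\delta)\|u\|_{\Hc^r}^2+C_{r,\delta}\,J(s,t)^{2r/3}\|u\|^2 .$$
Here $J(s,t)=1+\sum_n\sup_{I_n}\|\partial_tV\|_{\Hc^q}$, the sum being over the $I_n$ which meet the segment between $s$ and $t$.
\end{proposition}

\begin{proof}
First let $r=k\ge2$ be an integer. Let $u(\cdot)$ be a Schwartz solution of unit mass, and let $E$ be the maximum of $\|u(\cdot)\|_{\Hc^k}^2$ between $s$ and $t$. Both $(H+V)^k-H^k$ and $\partial_t(H+V)^k$ are differential operators of order at most $2k-2$ with Schwartz coefficients. In the second one, each term contains a spatial derivative of $\partial_tV$ (possibly of order zero) as a factor. Integrating by parts, we find that $\mathcal E=((H+V)^ku,u)_{L^2}$ satisfies, for some $q$,
$$\big|\mathcal E-\|u\|_{\Hc^k}^2\big|\le C\|u\|_{\Hc^{k-1}}^2,\qquad
|\mathcal E'|\le C\|\partial_tV\|_{\Hc^q}\sum_{|\alpha|\le k-1}\|\av x^{-1}\partial_x^\alpha u\|^2 .$$
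Lemma \ref{smoothing} and interpolation between $L^2$ and $\Hc^k$ give
$$E\le\|u(s)\|_{\Hc^k}^2+CE^{1-1/k}+CJE^{1-3/(2k)}.$$
By Young's inequality and density, $U^*H^kU\le(1+\delta)H^k+C_\delta J^{2k/3}$ in the sense of forms, with $U=U(t,s)$. For $0<r\le k$, the function $x\mapsto x^{r/k}$ is operator monotone (L\"owner--Heinz) and subadditive. Applying it to this inequality gives the result.
\end{proof}

\section{Pulses and the modulation equations}

Our potentials are built from pieces of duration $\pi$. We show in this section that, at high energy, each piece moves the mass along an explicit vector field on $\Cc$.

\subsection{The action of one pulse}

Let $\Gc$ be the space of real trigonometric polynomials $g=\sum_{|j|\le2}\hat g_je^{ij\theta}$, with norm $|g|=\sup_\theta|g(\theta)|$. A {\em pulse} is an element of $\Gc$ with $|g|\le1$. Fix a real $\chi\in C_c^\infty(0,\pi)$ with $\sum_{k\in\Z}\chi(t+k\pi/2)=1$. We set
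\begin{equation}\label{ag}
a_g(t)=-\frac{\chi(t)g(-4t)}{3\sqrt\pi},\qquad\text{so that}\qquad\int_0^\pi a_g(t)e^{4ijt}\,\dd t=-\frac{\sqrt\pi}6\,\hat g_j\quad(j\in\Z).
\end{equation}
Let $W(t)=e^{itH}We^{-itH}$. Let $S(t)$ solve $iS'=a_g(t)W(t)S$ with $S(0)=1$, and put $S_g=S(\pi)$. A sequence of pulses $(g_n)$ defines the potential
\begin{equation}\label{potential}
V(t,x)=\sum_{n\ge0}a_{g_n}(t-n\pi)\,e^{-|x|^2}.
\end{equation}
It satisfies $\sup_{I_n}\|\partial_t^kV\|_{\Hc^r}\le C_{k,r}|g_n|$. So $V\in\Vc$, and $V\in\Vc_0$ if $|g_n|\to0$. Since $e^{-i\pi H}=(-1)^d$, its propagator is $U(n\pi,0)=\pm S_{g_{n-1}}\cdots S_{g_0}$.

To $g\in\Gc$ we attach the vector field
$$X_g=g'(\theta)\,\partial_y+\frac{g(\theta)}{3y}\,\partial_\theta .$$

\begin{proposition}[One pulse]\label{pulse}
In each sector, for every pulse $g$ and every $\phi\in C_c^\infty(\Cc)$,
$$\big\|S_g^*\Op_{\Lambda,\alpha}(\phi)S_g-\Op_{\Lambda,\alpha}\big(\phi+\Lambda^{-1}X_{g(\cdot+\alpha)}\phi\big)\big\|\le C|g|\,\Lambda^{-1-\gamma}.$$
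\end{proposition}

\begin{proof}
\noindent{\bf step 1} Reduction. By \eqref{frames} we may take $\alpha=0$. Put $h=\Lambda^{-2/3}$ and $a=a_g$. It suffices to treat $\phi=b(y)e^{ik\theta}$, with $b$ supported in a fixed compact interval, and to obtain a constant of the form $C\av k^{C}\|b\|_{C^2}$. Implicit constants in estimates involving $b$ are of this form.

Since $\|S_g-1\|\le C|g|$, the left-hand side is always $\lesssim|g|$. This settles the case where $h$ is not small. It also settles the case $|k|>h^{-1/4}$, where $1\le k^8h^2$. We therefore assume that $h$ is small and $|k|\le h^{-1/4}$.

The operator $B=\Op_{\Lambda,0}(\phi)$ is given by $Be_m=\beta(m)e_{m+k}$ with $\beta(m)=b(\lambda_m^{3/2}/\Lambda)$. As a function of a real variable, $\beta$ is supported in an interval $[c_1/h,c_2/h]$, and $|\beta^{(i)}|\lesssim h^i$ for $i\le2$. Define $B'$ by $B'e_m=\beta'(m)e_{m+k}$. Let $\Pi$ be the projection onto the $e_m$ with $c_1/2\le hm\le2c_2$.

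\smallskip
\noindent{\bf step 2} Smoothing. By \eqref{W1}, $\|\Pi We_m\|^2\le Ch^{1/2}$ for all $m$. Parseval's identity in $t$ then gives $\int_0^\pi\|\Pi W(t)u\|^2\dd t\le Ch^{1/2}\|u\|^2$. Inserting $S(t)u=u-i\int_0^ta(s)W(s)S(s)u\,\dd s$, we deduce
\begin{equation}\label{kato}
\int_0^\pi\|\Pi W(t)S(t)u\|\,\dd t\le Ch^{1/4}\|u\|,\qquad\text{and hence}\qquad\|\Pi(S_g-1)\|\le Ch^{1/4}.
\end{equation}

\smallskip
\noindent{\bf step 3} The commutator. We index matrix entries by the column $m$ and the row $m+j+k$. Write $W^0=W_{m+j,m}$ and $W^+=W_{m+j+k,m+k}$. The entries of $W(t)B'$ are $e^{4ijt}W^+\beta'(m)$. Those of $[W(t),B]$ are $e^{4ijt}c_{mj}$, where
\begin{align*}
c_{mj}&=W^+\beta(m)-W^0\beta(m+j)=-jW^+\beta'(m)+\rho_{mj},\\
\rho_{mj}&=(W^+-W^0)\beta(m+j)-W^+\big(\beta(m+j)-\beta(m)-j\beta'(m)\big).
\end{align*}
All these entries vanish unless $m$ or $m+j$ lies in $\supp\beta$. If $|j|>h^{-2/3}$, the indices involved are then $O(|j|^{3/2})$, and \eqref{W1} bounds the entries by $\lesssim e^{-c\sqrt{|j|}}$. These diagonals contribute $O(h^\infty)$ in norm.

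If $|j|\le h^{-2/3}$, the indices lie in $[c_1/2h,2c_2/h]$. From \eqref{W1} and \eqref{W2} we get
\begin{equation}\label{ratio}
W^0\le Ch^{1/2}e^{-chj^2},\qquad \frac{W^+}{W^0}=1-\frac{2k}{\lambda_m}+O\big(\av k^2h^2\av j^2\big).
\end{equation}
Consequently $|\rho_{mj}|+|W^+\beta'(m)|\lesssim h^{3/2}$. The formula for $c_{mj}$, with $\beta'$ in place of $\beta$, bounds the entries of $[W(t),B']$ by $\lesssim h^{5/2}\av je^{-chj^2}$. Summing over $j$,
\begin{equation}\label{Bprime}
\|[W(t),B']\|\lesssim h^{3/2},\qquad[W(t),B']=\Pi[W(t),B']\Pi+O(h^\infty).
\end{equation}

Now set $G(t)=i\int_0^ta(s)[W(s),B]\,\dd s$. We integrate by parts in $s$ the contribution of $-jW^+\beta'(m)$. This gives $G(t)=-\frac14a(t)W(t)B'+G_1(t)$, where $G_1(t)$ has entries
$$\int_0^t\Big(\tfrac14a'(s)W^+\beta'(m)+ia(s)\rho_{mj}\Big)e^{4ijs}\,\dd s .$$
For $|j|\le h^{-2/3}$ they are $\lesssim|g|h^{3/2}\av j^{-1}$. Therefore
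\begin{equation}\label{G1}
\|G_1(t)\|\lesssim|g|h^{3/2}|\log h|,\qquad G_1=\Pi G_1\Pi+O(|g|h^\infty).
\end{equation}

\smallskip
\noindent{\bf step 4} Conclusion. By the definition of $G$,
$$\frac{\dd}{\dd t}\,S^*(B-G)S=-iaS^*[W(t),G]S,\qquad [W(t),G]=-\tfrac a4W(t)[W(t),B']+W(t)G_1-G_1W(t).$$
By \eqref{Bprime} and \eqref{G1}, each of the last three terms has the form $W(t)\Pi R$ or $R\,\Pi W(t)$ with $\|R\|\lesssim|g|h^{3/2}|\log h|$, up to $O(|g|h^\infty)$. The first bound in \eqref{kato} gains a factor $h^{1/4}$ after integration in $t$. Since $G(\pi)=G_1(\pi)$, the second bound in \eqref{kato} allows us to replace $S_g^*G(\pi)S_g$ by $G(\pi)$ with the same error. Thus
$$S_g^*BS_g=B+G(\pi)+O\big(|g|h^{7/4}|\log h|\big).$$
By \eqref{ag}, $G(\pi)$ has entries $-i\frac{\sqrt\pi}6\hat g_jc_{mj}$, which vanish for $|j|>2$. Put $y=\lambda_m^{3/2}/\Lambda$, so that $\beta'(m)=6\lambda_m^{1/2}b'(y)/\Lambda$. By \eqref{W3} and \eqref{ratio}, these entries equal
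$$\frac{\hat g_j}\Lambda\Big(ij\,b'(y)+\frac{ik}{3y}\,b(y)\Big)+O(|g|h^{5/2}).$$
The main terms are the entries of $\Lambda^{-1}\Op_{\Lambda,0}(X_g\phi)$. Finally $h^{7/4}|\log h|\le C\Lambda^{-8/7}$.
\end{proof}

\subsection{Transport of mass}

A {\em word} is a finite sequence of pulses $\mathbf g=(g_0,\dots,g_{n-1})$. Its {\em length} is $\sum_j|g_j|$, and we put $S_{\mathbf g}=S_{g_{n-1}}\cdots S_{g_0}$. Its {\em trajectories} in the frame $(\Lambda,\alpha)$ follow the fields $\Lambda^{-1}X_{g_j(\cdot+\alpha)}$ in succession, each for a unit time. We write $\kappa_{\mathbf g}$ for the map sending the initial point to the final point.

\begin{corollary}[Egorov estimate]\label{egorov}
Fix $L>0$ and a compact set $Z_0\subset\Cc$. Let $\mathbf g$ have length at most $L\Lambda$, and suppose that its trajectories issued from $\supp\phi$ stay in $Z_0$. Let $\psi=\phi\circ\kappa_{\mathbf g}^{-1}$, extended by zero. If one of $\phi,\psi$ ranges in a bounded subset of $C_c^\infty(\Cc)$, then so does the other, and
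$$\|S_{\mathbf g}^*\Op_{\Lambda,\alpha}(\psi)S_{\mathbf g}-\Op_{\Lambda,\alpha}(\phi)\|\le C\Lambda^{-\gamma}.$$
\end{corollary}

\begin{proof}
Let $\phi_j$ be the transport of $\phi$ by the first $j$ pulses. The sum of the $C^k(Z_0)$ norms of the fields is at most $C_kL$. By Gr\"onwall's lemma the $\phi_j$ range in a bounded set. Moreover $\phi_j=\phi_{j+1}+\Lambda^{-1}X_{g_j(\cdot+\alpha)}\phi_{j+1}+O(|g_j|\Lambda^{-2})$ in $C^2$. We apply Proposition \ref{pulse} and sum over $j$.
\end{proof}

\begin{corollary}\label{transport}
Let $\mathbf g_n$ be words of length $O(\Lambda_n)$. Suppose that $(u_n)$ and $(S_{\mathbf g_n}u_n)$ have measures $\mu$ and $\mu'$ in the frames $(\Lambda_n,\alpha_n)$, along the same subsequence. Suppose that all trajectories issued from an open set $O$ stay in a fixed compact set and end in a fixed compact set $Z$. Then $\mu'(Z)\ge\mu(O)$.
\end{corollary}

\begin{proof}
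Let $\phi\in C_c^\infty(O)$ with $0\le\phi\le1$. Along a subsequence, $\phi\circ\kappa_{\mathbf g_n}^{-1}$ converges in $C_c^\infty(\Cc)$ to some $\psi\le\one_Z$. Corollary \ref{egorov} gives $\int\phi\,\dd\mu=\int\psi\,\dd\mu'\le\mu'(Z)$.
\end{proof}

\section{The resonant trajectory}

We now choose pulses for which the renormalized modulation equations have an attracting point, and we show that mass placed near this point stays there.

\subsection{The renormalized flow}

Define
$$g_*(\theta)=4+\sin\theta-\cos\theta,\qquad Y=X_{g_*}-y\partial_y-\partial_\theta,\qquad z_*=(1,0).$$
Note that $2<g_*<6$ and $|g_*'|\le\sqrt2$. The function $Y\log(y/g_*^3)=3g_*'/g_*-1$ is bounded, so the flow $\Phi_\tau$ of $Y$ is complete on $\Cc$. The field $Y$ vanishes at $z_*$, where its Jacobian matrix is
$$\begin{pmatrix}-1&1\\-1&1/3\end{pmatrix}.$$
The trace is $-2/3$ and the determinant is $2/3$. Hence $z_*$ is a sink, and its basin of attraction $\Omega$ is open.

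A {\em barrier} is a function $\phi\in C_c^\infty(\Omega)$ such that $0\le\phi\le1$, $\phi=1$ near $z_*$, and $Y\phi=b^2$ for some real $b\in C_c^\infty(\Cc)$.

\begin{lemma}\label{barrier}
Every neighborhood of $z_*$ contains the support of a barrier. On every compact subset of $\Omega$, some barrier equals $1$. There is a barrier $\phi_\sharp$ such that $Y\phi_\sharp$ does not vanish identically on $\{y>6\}$.
\end{lemma}

\begin{proof}
Let $q$ be a positive definite quadratic form in $z-z_*$ with $Yq<0$ on a punctured neighborhood of $z_*$. Take $\varepsilon$ small and a real $\zeta\in C_c^\infty(0,\varepsilon)$ with $\int\zeta^2=1$. Then $\phi=\int_q^\infty\zeta^2$ is a barrier with small support, with $b=\zeta(q)\sqrt{-Yq}$. Each $\phi\circ\Phi_T$ is again a barrier, and it equals $1$ on a given compact subset of $\Omega$ when $T$ is large.

The divergence of $Y$ with respect to $y^{-1/3}\dd y\,\dd\theta$ is $-2/3$. So the measure of $\Phi_{-T}(\{Y\phi>0\})$ tends to infinity with $T$, whereas $\{y\le6\}$ has finite measure. We take $\phi_\sharp=\phi\circ\Phi_T$ with $T$ large.
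\end{proof}

\subsection{Trapping}

Let $\alpha\in\T$, and let $1\le s_0\le s_1\le\cdots$ be a finite or infinite sequence with $s_{n+1}-s_n\le1/6$. The {\em run} with scales $(s_n)$ and phase $\alpha$ is the sequence of pulses
$$g_n=(s_{n+1}-s_n)\,g_*(\cdot-\alpha_n),\qquad\alpha_n=\alpha+\log s_n .$$
For a unit vector $u$ of a sector we write
$$u_n=S_{g_{n-1}}\cdots S_{g_0}u,\qquad\av\phi_n=\operatorname{Re}(\Op_{s_n,\alpha_n}(\phi)u_n,u_n)_{L^2},\qquad\tau_n=\log(s_{n+1}/s_n).$$
We have $\tau_n\le1/s_n$ and $s_n^{-1}X_{g_n(\cdot+\alpha_n)}=(e^{\tau_n}-1)X_{g_*}$. Hence \eqref{frames} and Proposition \ref{pulse} give
\begin{equation}\label{step}
\av\phi_{n+1}=\av{\phi+\tau_nY\phi}_n+O(\tau_ns_n^{-\gamma}),\qquad\text{where}\quad\sum_{j\ge n}\tau_js_j^{-\gamma}\le Cs_n^{-\gamma}.
\end{equation}

\begin{proposition}[Trapped mass]\label{trap}
For every barrier $\phi$,
\begin{equation}\label{monotone}
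\av\phi_k\ge\av\phi_n-Cs_n^{-\gamma}\qquad\text{for }k\ge n,
\end{equation}
where $C$ depends only on $\phi$ and on the sector. If $s_n\to\infty$, the limit $\mm(u)=\lim_n\av\phi_n\in[0,1]$ exists and is the same for all barriers. In that case, every measure $\mu$ of $(u_n)$ in the frames $(s_n,\alpha_n)$ satisfies
$$\mu(\{z_*\})=\mm(u),\qquad\mu(\{y>3/2\})=0 .$$
\end{proposition}

\begin{proof}
By \eqref{square}, $\av{Y\phi}_n\ge-Cs_n^{-2/3}$. Summing \eqref{step} gives \eqref{monotone}. When $s_n\to\infty$, it follows that the bounded sequence $\av\phi_n$ has a limit $l(\phi)$, and $l(\phi)=\int\phi\,\dd\mu$.

Fix $T>0$. Given $n$, let $k$ be the first index with $\log(s_k/s_n)\ge T$. Applying \eqref{step} to the functions $\phi\circ\Phi_{\log(s_k/s_j)}$, $n<j\le k$, we obtain $\av\phi_k=\av{\phi\circ\Phi_T}_n+o(1)$. Thus $l(\phi)=\int\phi\circ\Phi_T\,\dd\mu$. Letting $T\to\infty$ gives $l(\phi)=\mu(\Omega)$, which does not depend on $\phi$. Shrinking the support of $\phi$ shows that this number is $\mu(\{z_*\})$.

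In the frame $(s_n,\alpha_n)$, the coordinate $y$ varies by at most $\sqrt2<3/2$ along the trajectories of the first $n$ pulses. Let $\kappa_n$ be the corresponding map, and let $\psi\in C_c^\infty(\{y>3/2\})$ be real. By Corollary \ref{egorov},
$$\av\psi_n=\operatorname{Re}(\Op_{s_n,\alpha_n}(\psi\circ\kappa_n)u,u)_{L^2}+o(1).$$
The operators on the right are uniformly bounded, and they annihilate any given $e_m$ for large $n$. Hence $\av\psi_n\to0$.
\end{proof}

\section{Capture into resonance}

Mass which is not trapped may lie in the low modes, at intermediate scales, or at the scale of the trapped mass. We give one tool for each case.

\subsection{The low modes}

The following argument comes from the theory of weakly mixing representations \cite{BR}.

\begin{lemma}\label{low}
Let $w$ belong to a sector, and let $s,\delta,\varepsilon>0$. There is a word $\mathbf g$, made of pulses of norm at most $\delta$, such that $\|\one_{\{A\le s\}}S_{\mathbf g}w\|^2\le\varepsilon$.
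\end{lemma}

\begin{proof}
We work in the sector. Consider the closed convex hull, in Hilbert--Schmidt norm, of the operators $S_{\mathbf g}^*\one_{\{A\le s\}}S_{\mathbf g}$ for all such words. Let $R$ be its unique element of minimal norm. It suffices to prove that $R=0$, since then the infimum of $(S_{\mathbf g}^*\one_{\{A\le s\}}S_{\mathbf g}w,w)_{L^2}$ is zero.

For $|g|\le\min(\delta,1)$, conjugation by $S_g$ is an isometry which maps the hull into itself. So $R$ commutes with $S_g$. Differentiate at $g=0$ in the directions $\cos\theta$ and $\sin\theta$, and use \eqref{ag}. We find that $R$ commutes with the weighted shift $e_m\mapsto W_{m+1,m}e_{m+1}$. The weights are nonzero, so this shift has no eigenvector, and hence no nonzero invariant subspace of finite dimension. The compact self-adjoint operator $R$ therefore has no nonzero eigenvalue.
\end{proof}

\subsection{The intermediate scales}

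A run with a well chosen phase collects a fixed fraction of the mass that it meets.

\begin{lemma}[Sweeping]\label{sweep}
There are absolute constants $c_0\in(0,1)$ and $M$ with the following property. For every finite sequence of scales $s_0\le\dots\le s_n$ as above and every unit vector $u$ of a sector, there is a phase $\alpha$ for which the run satisfies
$$\av{\phi_\sharp}_n\ge c_0\|\one_{\{Ms_0\le A\le3s_n\}}u\|^2-Cs_0^{-\gamma}.$$
The constant $C$ depends only on the sector.
\end{lemma}

\begin{proof}
Write $Y\phi_\sharp=b^2$. Choose smooth real functions with $\chi_1(y)^2+\chi_2(y)^2=1$, $\chi_1=0$ for $y\le5$ and $\chi_1=1$ for $y\ge6$. Then $\psi=(\chi_1b)^2$ is not identically zero. By \eqref{step}, and by \eqref{square} applied to $\chi_2b$,
$$\av{\phi_\sharp}_n\ge\av{\phi_\sharp}_0+\sum_{j<n}\tau_j\av\psi_j-Cs_0^{-\gamma}.$$
Let $\kappa_j$ be the map defined by the first $j$ pulses in the frame $(s_j,\alpha_j)$. It does not depend on $\alpha$. The trajectories which end in $\supp\psi$ stay in a fixed compact subset of $\{y>3\}$, since $5-\sqrt2>3$. We apply Corollary \ref{egorov} to each $\av\psi_j$, and average over $\alpha$ using \eqref{frames}. The average of $\av{\phi_\sharp}_0$ is nonnegative, so
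\begin{equation}\label{average}
\frac1{2\pi}\int_\T\av{\phi_\sharp}_n\,\dd\alpha\ge\sum_{j<n}\tau_j\big(\Psi_j(A/s_j)u,u\big)_{L^2}-Cs_0^{-\gamma},
\end{equation}
where $\Psi_j(y)\ge0$ is the mean of $\psi\circ\kappa_j$ over $\theta$.

Put $\sigma_i=s_i/s_j$. The map $\kappa_j$ is obtained by solving $\dd z/\dd\sigma=X_{g_*(\cdot-\log\sigma_i)}(z)$ on the successive intervals $[\sigma_i,\sigma_{i+1}]$, whose lengths are at most $\sigma_0$. Extend this field by zero to $0<\sigma<\sigma_0$. As $\sigma_0\to0$ it converges to $X_{g_*(\cdot-\log\sigma)}$ in $L^1\big(0,1;C^1(\{y\ge1\})\big)$, uniformly over all sequences of scales. By Gr\"onwall's lemma, $\psi\circ\kappa_j$ converges uniformly to $\psi\circ\kappa$, where $\kappa$ is the flow of the limit field from $\sigma=0$ to $\sigma=1$.

The function $\psi\circ\kappa$ is continuous, nonnegative, nonzero and supported in $\{y>3\}$. So there are absolute constants $c>0$, $M_0>1$ and $3<y_1<y_2$ such that $\Psi_j\ge c$ on $[y_1,y_2]$ whenever $s_j\ge M_0s_0$. Let $M=M_0y_2$ and $\xi\in[Ms_0,3s_n]$. Then $[\xi/y_2,\xi/y_1]\subset[M_0s_0,s_n)$, and hence
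$$\sum_{j<n}\tau_j\Psi_j(\xi/s_j)\ge c\big(\log(y_2/y_1)-1/M_0\big).$$
After increasing $M_0$ this is a positive constant, and \eqref{average} gives the result.
\end{proof}

\subsection{The scale of the trapped mass}

A {\em manoeuvre} is a triple $(q_1,q_2,q_3)\in\Gc^3$. Its trajectories follow $X_{q_1}$, $X_{q_2}$, $X_{q_3}$ in succession, each for a unit time.

\begin{lemma}[Merging]\label{merge}
There is an absolute constant $L$ with the following property. For every $z=(y,\theta)\in\Cc$ with $y\le3$, there are an angle $\omega$ and a manoeuvre with $\sum_i|q_i|\le L$ such that the trajectory of $z_*$ stays on $\{y=1\}$ and ends at $(1,\omega)$, while the trajectory of $z$ exists and ends in $\Omega+(0,\omega)$.
\end{lemma}

\begin{proof}
Fix $\theta_*\in(0,1/2)$ such that the square $\{|y-1|\le\theta_*,\ |\theta|\le\theta_*\}$ lies in $\Omega$. For $\theta_*\le|\vartheta|\le\pi$, the polynomials
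$$p_\vartheta(\theta)=\sin(\theta-\vartheta)\,\frac{1-\cos\theta}{1-\cos\vartheta}$$
are bounded in $\Gc$. The field $X_{p_\vartheta}$ vanishes at $z_*$ and equals $\partial_y$ on $\{\theta=\vartheta\}$.

If $z$ is in the square, the zero manoeuvre works. Otherwise take $q_1=(2-y)p_\theta$ if $|y-1|\le\theta_*$, and $q_1=0$ if not. This fixes $z_*$ and sends $z$ to $(y',\theta)$, with $y'\le3$ and $|y'-1|\ge\theta_*$.

A constant $q_2$ rotates these two points by $\omega=q_2/3$ and by $q_2/(3y')$ respectively. As $|1/y'-1|\ge\theta_*/3$, we can choose $|q_2|\le18\pi/\theta_*$ so that the second point reaches $(y',\omega+\theta_*)$. Finally $q_3=(1-y')p_{\theta_*}(\cdot-\omega)$ fixes $(1,\omega)$ and sends the second point to $(1,\omega+\theta_*)$.
\end{proof}

\section{Main result for the harmonic oscillator}

We combine the three tools into one operation which increases the trapped mass, and then iterate it.

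\subsection{Increasing the trapped mass}

Fix a nondecreasing unbounded sequence $F_n\ge1$ with $F_{n+1}-F_n\to0$. A {\em schedule} is an infinite sequence of pulses $(g_n)$ which, from some index on, is a run with scales $s_n=F_n+\text{const}$. Schedules exist, since one may begin with finitely many zero pulses. For $u\in\Bc$ we put $u_n=S_{g_{n-1}}\cdots S_{g_0}u$, and we let $\mm(u)$ be the trapped mass given by Proposition \ref{trap} for the final run.

\begin{proposition}\label{improve}
There are an absolute constant $C_*$ and a function $c:(0,1)\to(0,1)$ with the following property. Let $(g_k)$ be a schedule, $\Fc\subset\Bc$ a finite set, $v\in\Fc$ and $\delta,\varepsilon\in(0,1)$. For infinitely many $n$, there is a schedule $(\tilde g_k)$ with $\tilde g_k=g_k$ for $k<n$, whose states $\tilde u_k$ and trapped masses $\tilde\mm$ satisfy, for all $u\in\Fc$ and $k\ge n$,
\begin{gather}
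|\tilde g_k|\le\delta,\qquad\sum_{j\le k}|\tilde g_j|\le C_*F_k,\label{I1}\\
\|\one_{\{|A/F_k-1|\le\delta\}}\tilde u_k\|^2\ge\mm(u)-\varepsilon,\label{I2}\\
\tilde\mm(u)\ge\mm(u)-\varepsilon,\qquad\tilde\mm(v)\ge\mm(v)+c(\delta)\big(1-\mm(v)\big)-\varepsilon.\label{I3}
\end{gather}
\end{proposition}

\begin{proof}
We stop the run at a large index $n$, insert three words, and then start a new run.

\smallskip
\noindent{\bf step 1} Choices depending only on $\delta$. Let $\Sigma=\{|y-1|\le\delta/2\}\subset\Cc$, and let $\phi_\delta$ be a barrier supported in $\Sigma$. By Gr\"onwall's lemma, there is an open disc $B\subset\Sigma$ centered at $z_*$ such that, for every manoeuvre of Lemma \ref{merge}, the trajectories issued from $B$ stay in $\Sigma$ and end in $\{\phi_\delta=1\}+(0,\omega)$. Let $B_0$ be the concentric disc of half the radius.

Fix $K\ge6$ with $\supp\phi_\sharp\subset\{1/K\le y\le K\}$. Choose $0<\eta<1/(2K)$ so small that, in any frame $(\Lambda,\alpha)$ and for all words of length at most $7\eta\Lambda$, the trajectories issued from $B_0$ stay in a fixed compact subset of $B$.

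Let $D=\{\eta/K\le y\le3\}$. By Lemma \ref{merge} and compactness, there are open sets $O_1,\dots,O_N$ covering $D$, manoeuvres of that lemma with angles $\omega_1,\dots,\omega_N$, and a compact set $Z$ with $\{\phi_\delta=1\}\subset Z\subset\Omega$, with the following property. The trajectories of the $i$-th manoeuvre issued from $O_i$ stay in a compact set and end in $Z+(0,\omega_i)$. We set $c(\delta)=c_0/(2N)$.

\smallskip
\noindent{\bf step 2} Emptying the low modes. Let $(s_n,\alpha_n)$ be the frames of the given schedule. Measures are taken in these frames unless otherwise stated, and we extract subsequences of $n$ without changing notation. We may assume that $(u_n)$ has a measure $\mu_u$ for each $u\in\Fc$, and that $v_n$ converges weakly to some $w$. Put
$$\xi=\mu_v(\{y\ge3\eta\})=\mu_v(\{3\eta\le y\le3/2\})\ge\mm(v),$$
where we used Proposition \ref{trap}.

Choose $\sigma_0\ge1$ so that the error $C\sigma_0^{-\gamma}$ of Lemma \ref{sweep}, in the sector of $v$, is at most $\varepsilon/2$. Lemma \ref{low} gives a word, made of pulses of norm at most $\delta$, whose operator $Q$ satisfies $\|\one_{\{A\le M\sigma_0\}}Qw\|^2\le\varepsilon/2$. This is the first inserted word. It does not depend on $n$, so by Proposition \ref{pulse} the sequence $(Qu_n)$ still has the measure $\mu_u$.

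Proposition \ref{upper} with $r=3$ gives $\|Av_n\|\le Cs_n$, and hence $\|AQv_n\|\le Cs_n$. So no mass escapes to $y=\infty$, and $\limsup\|\one_{\{A\ge3\eta s_n\}}Qv_n\|^2\le\xi$. As $\one_{\{A\le M\sigma_0\}}$ has finite rank, we obtain
\begin{equation}\label{middle}
\liminf_{n}\|\one_{\{M\sigma_0\le A\le3\eta s_n\}}Qv_n\|^2\ge1-\xi-\varepsilon/2 .
\end{equation}

\smallskip
\noindent{\bf step 3} Sweeping. The second word is the run with scales $\sigma_j=\sigma_0+j\delta/6$, stopped at the first $\sigma_l\ge\eta s_n$. Its phase is the one given by Lemma \ref{sweep} for the vector $Qv_n$. Let $\mu_u'$ be the measures of the resulting states.

For large $n$, the first two words have total length at most $7\eta s_n$, and the second one changes $y$ by at most $3\eta/2$. Corollary \ref{transport}, applied to the second word with $O=B_0$ and with $O=\{2\eta<y<2\}$, gives
\begin{equation}\label{kept}
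\mu_u'(B)\ge\mm(u)\quad(u\in\Fc),\qquad\mu_v'(D)\ge\xi .
\end{equation}
By Lemma \ref{sweep} and \eqref{middle}, a measure of the same states in the final frames of the second word gives mass at least $c_0(1-\xi)-\varepsilon$ to $\supp\phi_\sharp$, in the case $u=v$. The $y$-marginal does not depend on the angle of the frame, and $\sigma_l/s_n\to\eta$. Hence
$$\mu_v'(\{\eta/K\le y\le K\eta\})\ge c_0(1-\xi)-\varepsilon .$$
This set and $B$ are disjoint subsets of $D$. So $\mu_v'(D)-\mm(v)$ is at least $c_0(1-\xi)-\varepsilon$. By \eqref{kept} it is also at least $\xi-\mm(v)\ge c_0(\xi-\mm(v))$. The mean of these two bounds is
\begin{equation}\label{gain}
\mu_v'(D)-\mm(v)\ge\frac{c_0}2\big(1-\mm(v)\big)-\frac\varepsilon2 .
\end{equation}

\smallskip
\noindent{\bf step 4} Merging. Choose $i$ with $\mu_v'(O_i\setminus B)\ge\mu_v'(D\setminus B)/N$. By \eqref{kept} and \eqref{gain},
$$\mu_v'(B\cup O_i)\ge\Big(1-\frac1N\Big)\mu_v'(B)+\frac{\mu_v'(D)}N\ge\mm(v)+c(\delta)\big(1-\mm(v)\big)-\frac\varepsilon2 .$$
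Let $(q_1,q_2,q_3)$ be the $i$-th manoeuvre and let $p=\lceil Ls_n/\delta\rceil$. The third word consists of $p$ copies of $(s_n/p)\,q_j(\cdot-\alpha_n)$, for $j=1,2,3$ in turn. Its pulses have norm at most $\delta$ and its length is at most $Ls_n$. Its trajectories in the frame $(s_n,\alpha_n)$ are those of the manoeuvre.

Let $\mu_u''$ be the measures of the resulting states in the rotated frames $(s_n,\alpha_n+\omega_i)$. By Corollary \ref{transport},
\begin{equation}\label{merged}
\mu_u''(\{\phi_\delta=1\})\ge\mm(u),\qquad\mu_v''(Z)\ge\mm(v)+c(\delta)\big(1-\mm(v)\big)-\frac\varepsilon2 .
\end{equation}

\smallskip
\noindent{\bf step 5} Conclusion. The three words occupy the indices $n\le k<n'$, where $n'-n=O(s_n)$. Since $F_{k+1}-F_k\to0$, we have $F_{n'}-F_n=o(F_n)$. Put $\tilde s_k=s_n$ for $n\le k\le n'$, and $\tilde s_k=s_n+F_k-F_{n'}$ for $k\ge n'$. Then
\begin{equation}\label{lag}
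\sup_{k\ge n}|\tilde s_k/F_k-1|\to0\qquad\text{as }n\to\infty .
\end{equation}
From the index $n'$ on, we use the run with scales $\tilde s_k$ and initial frame $(s_n,\alpha_n+\omega_i)$. This defines the schedule $(\tilde g_k)$. We check its properties for large $n$ in the subsequence.

For $k\ge n'$ we have $|\tilde g_k|\le6(F_{k+1}-F_k)\le\delta$. For $k\ge n$ we have $\sum_{j\le k}|\tilde g_j|\le6F_{k+1}+(1+L)s_n+O(1)$. So \eqref{I1} holds with $C_*=L+8$.

To obtain \eqref{I3}, apply \eqref{monotone} to the last run, first with $\phi_\delta$ and then with a barrier equal to $1$ on $Z$, and use \eqref{merged}. The loss $Cs_n^{-\gamma}$ tends to zero.

Suppose that \eqref{I2} fails for some $u\in\Fc$ and infinitely many $n$, at indices $k=k(n)$. After extraction, either $k\le n'$ for all $n$, or $k>n'$ for all $n$. In the first case, the trajectories issued from $B_0$ stay in $\Sigma$ throughout the three words. By Corollary \ref{transport}, a measure of $(\tilde u_{k(n)})$ gives $\Sigma$ a mass at least $\mm(u)$. In the second case the same holds in the frames of the last run, by \eqref{monotone} for $\phi_\delta$ and \eqref{merged}. In both cases
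$$\liminf_n\|\one_{\{|A/\tilde s_k-1|\le3\delta/4\}}\tilde u_k\|^2\ge\mm(u)$$
along a subsequence. In view of \eqref{lag}, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

It is clear that (iii) implies (ii).

\smallskip
\noindent{\bf step 1} (ii) implies (i). Let $T=f(t)^3$. Since $V\in\Vc_0$ and $T\to\infty$, we have $J(t,t+T)=o(T)$. Proposition \ref{upper} gives, for every $\delta>0$,
$$\|u(t+T)\|_{\Hc^r}^2\le(1+\delta)\|u(t)\|_{\Hc^r}^2+o\big(f(t)^{2r}\big).$$
Hence $\limsup f(t+T)/f(t)\le1$, and (i) follows because $f$ is nondecreasing.

\smallskip
\noindent{\bf step 2} Construction of the potential. Assume (i). Let $t_0=0$ and $t_{j+1}=t_j+f(t_j)^3$. Let $F$ be affine on each $[t_j,t_{j+1}]$, with $F(t_j)=f(t_j)^3$. Its slopes are $F(t_{j+1})/F(t_j)-1$, which tend to zero by (i). By monotonicity, $F\sim f^3$. We take $F_n=F(n\pi)$.

Enumerate $\Bc$. Starting from any schedule, we apply Proposition \ref{improve} repeatedly, at indices $n_1<n_2<\cdots$, with $\varepsilon=2^{-p}$ in the $p$-th application. The applications are grouped into stages $j=2,3,\dots$. In stage $j$ we take $\delta=1/j$, we let $\Fc$ consist of the first $j$ elements of $\Bc$, and we choose each of them as $v$ exactly $\lceil1/c(1/j)\rceil$ times.

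Fix $u\in\Bc$, and let $\mm_p$ be its trapped mass after $p$ applications. By \eqref{I3}, for large $p$,
$$1-\mm_p\le(1-c_p)(1-\mm_{p-1})+2^{-p},\qquad\text{where }0\le c_p<1\text{ and }\sum_pc_p=\infty .$$
Therefore $\mm_p\to1$.

Each pulse is modified finitely many times, so there is a limit sequence $(g_k)$. It agrees with the $p$-th schedule for $k<n_{p+1}$. We apply \eqref{I1} and \eqref{I2} on each interval $n_p\le k<n_{p+1}$. The first shows that the potential \eqref{potential} lies in $\Vc_0$ and that $J(0,t)\le CF(t)$. The second shows that
\begin{equation}\label{concentration}
\lim_{k\to\infty}\|\one_{\{|A/F_k-1|>\delta\}}U(k\pi,0)u\|=0\qquad\text{for all }\delta>0 .
\end{equation}
This holds first for $u\in\Bc$, and then for all $u\in L^2$ by linearity and density.

\smallskip
\noindent{\bf step 3} Sobolev norms. Proposition \ref{upper} now gives, for every $r\ge0$,
\begin{equation}\label{moments}
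\|U(t,0)u\|_{\Hc^r}\le C_rF(t)^{r/3}\|u\|_{\Hc^r}.
\end{equation}
Let $u$ be a Schwartz function. By \eqref{concentration}, the spectral measures of $A/F_k$ in the states $U(k\pi,0)u$ converge to the point mass $\|u\|^2$ at $1$. By \eqref{moments} their moments of every positive order are bounded, so these moments converge too. This means that $F_k^{-r/3}\|U(k\pi,0)u\|_{\Hc^r}\to\|u\|$. By \eqref{moments} and density, the same holds for all $u\in\Hc^r$.

Finally, $J(k\pi,t)$ is bounded for $t\in I_k$. We use Proposition \ref{upper} from $k\pi$ to $t$ and from $t$ to $k\pi$, with $\delta$ arbitrarily small. This extends the limit to all times and proves \eqref{growth}. \qed

\subsection{Proof of Theorem \ref{Th2}}

(a) The upper bounds follow from Proposition \ref{upper}, because $J(0,t)=O(t)$ for $V\in\Vc$ and $J(0,t)=o(t)$ for $V\in\Vc_0$. For the example, fix a sector and a barrier $\phi$. Take $u=e_m$ and a run with $s_n=\lambda_m^{3/2}+n/6$. Then $\av\phi_0=\hat\phi_0(1)$ is positive and independent of $m$. By \eqref{monotone}, $\mm(u)>0$ if $m$ is large. Proposition \ref{trap} then gives $\liminf_n\|\one_{\{A\ge s_n/2\}}u_n\|>0$, and the lower bound follows.

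(b) Since $(t\rho(t)^3)^{1/2}=o(t)$, there is a concave nondecreasing function $F\ge1$ with $F(t)=o(t)$ and $F(t)\ge(t\rho(t)^3)^{1/2}$ for large $t$. Its slope tends to zero, so $f=F^{1/3}$ satisfies (i). Moreover $f/\rho\to\infty$. Let $V_f$ be the potential constructed above for this $f$.

Let $\mathcal D$ be the set of $V\in\Vc_0$ which coincide with $V_f$ for large $t$. It is dense. Indeed, let $\zeta$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For any $V\in\Vc_0$, the potentials $V_f+\zeta(t-T)(V-V_f)$ converge to $V$ as $T\to\infty$. Properties \eqref{growth} and \eqref{concentration} concern all solutions, so they hold for every $V\in\mathcal D$. This proves the first assertion.

For $j\ge1$, let $\mathcal O_j$ be the set of $V\in\Vc_0$ such that, for some integer $k\ge j$,
$$\big\|\one_{\{H\le j\rho(k\pi)^2\}}\,U(k\pi,0)\,\one_{\{H\le j\}}\big\|<1/j .$$
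This set is open by Duhamel's formula. It contains $\mathcal D$ by \eqref{concentration}, since $\one_{\{H\le j\}}$ has finite rank. So $\bigcap_j\mathcal O_j$ is residual. Let $V$ belong to it, and let $k_j$ be the corresponding integers. Every solution satisfies
$$\|\one_{\{H\le j\rho(k_j\pi)^2\}}u(k_j\pi)\|\le\|u(0)\|/j+\|\one_{\{H>j\}}u(0)\|\to0 .$$
Hence $\|u(k_j\pi)\|_{\Hc^r}\ge j^{r/2}\rho(k_j\pi)^r\big(\|u(0)\|-o(1)\big)$, which proves the second assertion. \qed

\appendix

\section{Gaussian integrals of Laguerre functions}\label{app}

We prove Proposition \ref{matrix}. The computation by generating functions extends the one made for $\nu=1$ in \cite[Appendix A]{FR}. From $\sum_nz^nL_n^{(\nu-1)}(s)=(1-z)^{-\nu}e^{-sz/(1-z)}$ we get, for small $z$ and $z'$,
$$\sum_{n,m}z^nz'^m\int_0^\infty L_n^{(\nu-1)}(s)L_m^{(\nu-1)}(s)\,s^{\nu-1}e^{-2s}\,\dd s=\frac{\Gamma(\nu)}{(2-z-z')^\nu}.$$
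The squared norm of $L_n^{(\nu-1)}$ for the weight $s^{\nu-1}e^{-s}$ is $\Gamma(n+\nu)/n!$. Therefore
$$W_{n,m}=\frac{2^{-n-m-\nu}\,\Gamma(n+m+\nu)}{\sqrt{n!\,m!\,\Gamma(n+\nu)\Gamma(m+\nu)}} .$$
Put $p=(n+m)/2$ and $j=n-m$. For $|j|\le p$ and large $p$,
$$\frac{W_{n+1,m+1}}{W_{n,m}}=\frac{(p+\frac\nu2)(p+\frac{\nu+1}2)}{\sqrt{\big((p+1)^2-\frac{j^2}4\big)\big((p+\nu)^2-\frac{j^2}4\big)}}=1-\frac1{2p}+O\Big(\frac{\av j^2}{p^2}\Big),$$
which gives \eqref{W2}.

Next, the duplication formula gives $W_{n,m}=w(p)e^{-(\Delta_1+\Delta_\nu)/2}$, where
\begin{gather*}
w(p)=\frac{\Gamma(p+\frac\nu2)\Gamma(p+\frac{\nu+1}2)}{2\sqrt\pi\,\Gamma(p+1)\Gamma(p+\nu)}=(4\pi p)^{-1/2}\big(1+O(1/p)\big),\\
\Delta_a=\log\Gamma(n+a)+\log\Gamma(m+a)-2\log\Gamma(p+a).
\end{gather*}
We have $\Delta_a=\frac{j^2}4(\log\Gamma)''(\xi)$ for some $\xi$ between $n+a$ and $m+a$. Moreover $(\log\Gamma)''(\xi)=\sum_{i\ge0}(\xi+i)^{-2}$ lies between $1/\xi$ and $1/\xi+1/\xi^2$. The lower bound gives \eqref{W1}, and the two bounds together give \eqref{W3}. \qed

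\end{document}
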